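# A short proof of the victory-set theorem for the civil war model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Affili, Dipierro, Rossi and Valdinoci determined the initial states from which the aggressor can win in their Lotka–Volterra model of civil war, and showed that one switch of strategy suffices. We prove this theorem from two differential identities and continuous dependence of solutions. The proof needs no invariant manifolds, no Poincaré–Bendixson theory and no knowledge of the phase portrait. The same identities show that constant or constrained strategies do not suffice when the fitnesses differ. We also give a separate short proof of the phase portrait theorem.

## 1. Statements and previous work

Fix $c,\rho>0$, and write $Q=[0,1]^2$ and $s=1-u-v$. The model of [1] is

$$
\dot u=u(s-ac),\qquad \dot v=\rho vs-au. \tag{1}
$$

A *strategy* is a function $a:[0,\infty)\to[0,\infty)$ with finitely many discontinuities. Solutions are continuous and satisfy (1) away from these times. A strategy *wins from* $p\in Q$ if the solution starting at $p$ has $v(T)=0<u(T)$ for some $T\ge0$. We stop the solution at the first such time. Until then it stays in $Q$, because $\{u=0\}$ is invariant, $\dot u\le u(1-u)$ and $\dot v\le\rho v(1-v)$.

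For a class $\mathcal T$ of strategies, let $V(\mathcal T)$ be the set of points from which some member of $\mathcal T$ wins. We consider four classes:

- $\mathcal A$, all strategies;
- $\mathcal H$, the piecewise constant strategies with at most one jump;
- $\mathcal K$, the constant strategies;
- $\mathcal A_{m,M}$, the strategies with $m\le a\le M$.

Put

$$
k=c\min(\rho,1),\qquad (u_*,v_*)=\Big(\frac{k}{1+k},\frac1{1+k}\Big),
$$

so that $u_*+v_*=1$. Through this point draw a power curve and a line:

$$
P(u)=v_*\,(u/u_*)^\rho,\qquad L(u)=v_*+(u-u_*)/c .
$$

Join them to form a continuous increasing function $g$:

| | $0\le u\le u_*$ | $u\ge u_*$ |
|---|---|---|
| $\rho<1$ | $g=P$ | $g=L$ |
| $\rho\ge1$ | $g=L=u/c$ | $g=P$ |

The main theorem is the following.

**Theorem 1** ([1, Theorems 3.3 and 3.5]). *For all $c,\rho>0$,*

$$
V(\mathcal A)=V(\mathcal H)=\Omega:=\{(u,v)\in Q:\ v<g(u)\}.
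$$

This combines the three cases of [1]. For $\rho=1$ we have $g=u/c$. For $\rho<1$, our $u_*$ and $P$ are their $u_s^0$ and $\gamma_0$, and $L=\frac uc+\frac{1-\rho}{1+\rho c}$. For $\rho>1$, our $u_*$ and $P$ are their $u_\infty$ and $\zeta$. The right endpoints of the intervals in their formulas are where $g=1$, beyond which there is no constraint.

**Theorem 2** ([1, Theorems 3.4 and 3.6]).

(a) *If $\rho=1$, every constant $a>0$ wins from every point of $\Omega$.*

(b) *If $\rho\ne1$, $0\le m\le M\le\infty$ and $(m,M)\ne(0,\infty)$, then $V(\mathcal A_{m,M})\subsetneq\Omega$.*

(c) *If $\rho\neq1$, then $V(\mathcal K)\subsetneq\Omega$.*

### The known proof

These theorems are due to Affili, Dipierro, Rossi and Valdinoci. Their work also forms a chapter of the thesis [2]. I know of no other proof.

To show that points of $\Omega$ can win, they first construct the separatrix for each constant $a$, using invariant manifolds and the Poincaré–Bendixson theorem [1, Chapter 5]. They then find the limits of the winning regions as $a\to0$ and $a\to\infty$ [1, §6.3]. The first limit is singular, since the saddle merges into a line of equilibria. Finally they combine the two regimes [1, §§7.1–7.2].

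For the converse they develop a lemma on trajectories entering a subgraph, with separate cases for tangencies, corners and endpoints [1, Chapter 4]. Theorem 2 requires further comparisons between separatrices and two more families of piecewise barriers [1, §§7.3 and 7.5].

### What is new

The contribution of this note is the proof, which makes three simplifications.

1. We differentiate $v-g(u)$ everywhere, rather than only on the graph of $g$. An integrating factor then replaces the entrance lemma.
2. We use $q=v/P(u)$ as a coordinate for every $a$. In the coordinates $(u,q)$, a weak attack wins because a quadrant is invariant. This removes the separatrices and their limits altogether.
3. One local estimate replaces the additional barriers. Together with the tools for Theorem 1, it also replaces the comparison of separatrices.

The curve $g$, the sign of the normal velocity on its graph, and the order of the two phases of a winning strategy come from [1]. So does the use of $v/u^\rho$ in the special cases $a=0$ and $\rho=1$. No result of [1] is assumed.

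Section 2 is the entire proof of Theorem 1, and Section 3 proves Theorem 2. Section 4 reproves the phase portrait theorem of [1], which the earlier sections do not use. We do not treat the separate results of [1] on parameter dependence and time minimization.

## 2. Proof of Theorem 1

Since $\mathcal H\subset\mathcal A$, it suffices to show that $V(\mathcal A)\subset\Omega\subset V(\mathcal H)$.

### 2.1. Every winning trajectory lies in $\Omega$

Let $h=v-g(u)$. By (1),

$$
\dot h=s(\rho v-ug')+au(cg'-1).
$$

Substituting $v=g+h$ and $s=(1-u-g)-h$ gives the first identity:

$$
\dot h=\lambda h+\alpha(u)+a\beta(u), \tag{2}
$$

where

$$
\alpha=(1-u-g)(\rho g-ug'),\qquad \beta=u(cg'-1),
$$

and $\lambda=\rho s-\rho g+ug'$ is bounded on $Q$. Both $\alpha$ and $\beta$ are nonnegative:

- On the *power piece* $g=P$, we have $\alpha=0$ and $cg'=\max(\rho,1)\,(u/u_*)^{\rho-1}\ge1$.
- On the *straight piece* $g=L$, we have $\beta=0$ and $1-u-g=(1+1/c)(u_*-u)$. If $\rho<1$, the other factor of $\alpha$ is $(1-\rho)(u_*-u)/c$. If $\rho\ge1$, it is $(\rho-1)u/c$, and $u\le u_*$ on this piece.

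Therefore $h(t)\exp(-\int_0^t\lambda)$ is nondecreasing. At the time of victory, $h(T)=-g(u(T))<0$. Hence $h<0$ throughout $[0,T]$, so the whole trajectory lies in $\Omega$.

*Regularity.* On a winning trajectory $u>0$, since $e^{-t}u$ is nonincreasing and $u(T)>0$. Integrating $ca=s-\dot u/u$ shows that $a$ is integrable on $[0,T]$, so $u$, $v$ and $h$ are absolutely continuous. The possible corner of $g$ is harmless. At almost every time with $u=u_*$, both $u$ and $g(u)$ have time derivative zero. Thus (2) holds almost everywhere, with $g'(u_*)$ read as the right derivative.

### 2.2. Every point of $\Omega$ wins with at most one switch

Points of $\Omega$ have $u>0$. For $u>0$ put $q=v/P(u)$. Since $uP'=\rho P$, the terms containing $s$ cancel when we differentiate. This gives the second identity:

$$
\dot q=a\,\frac{\rho cv-u}{P(u)}=a\Big(\rho c\,q-k\,(u/u_*)^{1-\rho}\Big). \tag{3}
$$

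We need three observations.

**Peace.** Suppose that $q(0)<1$ and $a=0$. Then $q$ is constant and $\dot u=u\,(1-u-qP(u))$. The last factor is strictly decreasing in $u$ and positive at $u_*$. So $u$ tends to its zero $\bar u>u_*$, and $v\to1-\bar u<v_*$. Thus after a finite time, $u>u_*$ and $v<v_*$.

**Strong attack.** For constant $a>0$, in the time $\tau=at$, system (1) becomes

$$
\frac{d}{d\tau}(u,v)=-u\,(c,1)+\frac1a\,(us,\rho vs).
$$

When $1/a=0$, the solution from $p=(u_0,v_0)$ runs down the segment

$$
\Sigma_p=\{(u,\ v_0+(u-u_0)/c):\ 0<u\le u_0\}.
$$

By continuous dependence, for large $a$ the unstopped solutions starting near $p$ follow any given compact initial part of $\Sigma_p$ as closely as we wish. In particular, if $cv_0<u_0$, then $\Sigma_p$ enters $\{v<0\}$, and every sufficiently large constant wins from $p$.

**A wall.** If $0<u_1<u_*$ and $ac<u_*-u_1$, then

$$
\dot u\ge u_1(u_*-u_1-ac)>0\qquad\text{whenever } u=u_1,\ v\le v_*. \tag{4}
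$$

Now let $p=(u_0,v_0)\in\Omega$.

*Case 1: $\rho\ge1$.* If $cv_0<u_0$, a strong attack wins. Otherwise $q(0)<1$. Keep the peace until $u>u_*$ and $v<v_*$. At that time $cv<cv_*=u_*<u$, so switching to a strong attack wins.

*Case 2: $\rho<1$ and $q(0)<1$.* We show that every sufficiently small constant $a>0$ wins. Choose $q_1\in(q(0),1)$, and then $u_1\in(0,u_*)$ such that

$$
\delta:=(u_1/u_*)^{1-\rho}-q_1>0 .
$$

The peaceful trajectory enters the open quadrant $R=\{u>u_1,\ q<q_1\}$. By continuous dependence, so does the trajectory for every sufficiently small $a>0$, unless it has already won. Require also that $ac<u_*-u_1$.

On $\overline R$, identity (3) gives $\dot q\le-a\rho c\,\delta$. On the side $u=u_1$ we have $v<P(u_1)<v_*$, so $\dot u>0$ by (4). The trajectory therefore stays in $R$, and $q$ reaches $0$ in finite time with $u>u_1$. This is a victory.

*Case 3: $\rho<1$ and $q(0)\ge1$.* Here $u_0>u_*$ and $v_0<L(u_0)$. So $\Sigma_p$ passes strictly below $(u_*,v_*)$ and meets the open set $\{u>0,\ q<1\}$. A strong attack either wins or brings the state into this set. In the latter event, switch to a small constant given by Case 2.

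This proves Theorem 1. ∎

## 3. Proof of Theorem 2

**(a)** For $\rho=1$ we have $\Omega=\{u>0,\ q<1\}\cap Q$, and (3) reads $\dot q=ac(q-1)$. Thus $q(t)=1-(1-q(0))e^{act}$ reaches $0$ in finite time.

From now on let $\rho\ne1$. The formulas of §2.1 show that, for $u\notin\{0,u_*\}$, we have $\alpha>0$ on the straight piece and $\beta>0$ on the power piece.

**Lemma.** *Let $p\ne(u_*,v_*)$ be a point of the graph of $g$ in the interior of $Q$. If $p$ is on the straight piece, let $J=[0,M]$ with $M<\infty$. If $p$ is on the power piece, let $J=[m,\infty)$ with $m>0$. Then $p$ has a neighbourhood from which no strategy with values in $J$ wins.*

*Proof.* Since $h(p)=0$, identity (2) gives $\varepsilon>0$ and a disc $D$ centred at $p$, of radius $2r$ and with closure in the interior of $Q$, such that

$$
\dot h\ge\varepsilon(1+a)\qquad\text{on } D,\text{ for all } a\in J .
$$

The speed of (1) in $Q$ is at most $C(1+a)$ for some $C=C(c,\rho)$. So in $D$ the function $h$ gains at least $\varepsilon/C$ per unit of arc length.

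Consider an initial point within distance $r$ of $p$ at which $h>-\varepsilon r/C$. To win, its trajectory must leave $D$. By then it has travelled a length at least $r$, so $h>0$. This contradicts §2.1. ∎

Both pieces contain such points $p$, because $(u_*,v_*)$ is interior to $Q$. Every neighbourhood of such a point meets $\Omega$.

**(b)** Apply the lemma on the straight piece if $M<\infty$, and on the power piece if $m>0$.

**(c)** Fix a point $p$ of the graph of $g$, interior to $Q$, with $u>u_*$. We find a neighbourhood of $p$ from which no constant wins.

Suppose that $\rho<1$. Then $\Sigma_p$ lies on the line $L$, which is tangent at $u_*$ to the strictly concave function $P$. So $\Sigma_p$ stays in $\{v>0\}$, and it lies in $\{h>0\}$ for $u<u_*$. By the strong attack observation, there is $M<\infty$ such that, for all constants $a>M$, the solutions from a fixed neighbourhood of $p$ reach $\{h>0\}$ before $v$ vanishes. They cannot win, by §2.1. The lemma excludes $a\le M$.

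Suppose that $\rho>1$. Choose $q_1\in(0,1)$ and $u_1\in(0,u_*)$ with $\rho q_1>(u_1/u_*)^{1-\rho}$, and put $m=(u_*-u_1)/c$. The quadrant $R'=\{u>u_1,\ q>q_1\}$ is a neighbourhood of $p$, and $\dot q\ge0$ on it by (3). A winning trajectory from $R'$ must therefore leave through the side $u=u_1$. There $v<g(u_1)<v_*$ by §2.1, so (4) forbids this exit when $a<m$. The lemma excludes $a\ge m$. ∎

## 4. The phase portrait

Now fix a constant $a>0$. Let $E\subset Q$ be the set of points from which it wins, and let $B\subset Q\setminus E$ be the set of points whose trajectories tend to $(0,1)$. Put

$$
\Gamma=Q\setminus(E\cup B),\qquad e=\frac{\max(1-ac,0)}{1+\rho c}\,(\rho c,1).
$$

**Theorem 3** ([1, Theorem 3.2]). *The equilibria in $Q$ are the origin, the sink $(0,1)$, and $e$.*

- *If $ac<1$, the origin is a source and $e$ is a saddle.*
- *If $ac>1$, then $e=0$ is a saddle.*
- *If $ac=1$, then $e=0$ has eigenvalues $0$ and $\rho$.*

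*The set $\Gamma$ is a smooth, strictly increasing curve issuing from the origin. It is the part in $Q$ of the stable manifold of $e$ if $ac\ne1$, and of the centre manifold if $ac=1$. Trajectories in $\Gamma$ remain in $\Gamma$ and tend to $e$.*

When $ac<1$, the source at the origin is understood as an endpoint adjoined to the stable manifold. Smoothness and convergence to $e$ then refer to the rest of the curve.

We use two textbook facts.

**(K)** If $A(t)$ is a continuous $2\times2$ matrix with nonpositive off-diagonal entries, then the cones $K=\{(x,y):x\le0\le y\}$ and $-K$ are forward invariant under $\dot z=A(t)z$. This is the linear case of Kamke's comparison principle [4, Chapter 3].

**(S)** Suppose that an equilibrium of a smooth planar field has eigenvalues $\mu\le0<\nu$. For every finite $n\ge1$ there is a locally invariant $C^n$ arc through it, tangent to the $\mu$-eigenvector. If $\mu<0$, this is the local stable manifold, and its trajectories tend to the equilibrium. If $\mu=0$, it is a centre manifold [5, §2.7].

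Step 2 below is the classical eventual monotonicity argument for planar competitive systems; see Hirsch [3]. Describing a separatrix as an unordered set is also standard in that theory [4].

*Proof.* **Step 1: equilibria.** An equilibrium with $u=0$ has $v\in\{0,1\}$. One with $u>0$ has $s=ac$ and $u=\rho cv$, so it is $e$. The Jacobian is

$$
\begin{pmatrix}s-ac-u&-u\\-\rho v-a&\rho(s-v)\end{pmatrix}.
$$

Its eigenvalues are $1-ac,\ \rho$ at the origin and $-ac,\ -\rho$ at $(0,1)$. At $e\ne0$ its determinant is $-au(1+\rho c)<0$. This gives the classification.

**Step 2: convergence.** The off-diagonal entries are nonpositive on $Q$, so (K) applies to the velocity $(\dot u,\dot v)$. Either the velocity enters $K$ or $-K$ and stays there, or $\dot u\dot v>0$ at all times. Hence on a trajectory that does not win, $u$ and $v$ are eventually monotone, and the trajectory tends to an equilibrium.

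The set $B$ is open in $Q$ because $(0,1)$ is a sink. The set $E$ is open in $Q$ because $\dot v=-au<0$ at victory. Thus $\Gamma$ is compact and forward invariant. It consists of the origin and the points whose trajectories tend to $e$, and it meets the axes only at the origin.

**Step 3: $\Gamma$ is unordered.** Write $p_1\preceq p_2$ if $u_1\ge u_2$ and $v_1\le v_2$. The flow preserves this order: apply (K) to $p_2-p_1$, with $A(t)$ the average of the Jacobian over the segment joining the two points.

Suppose that two distinct points of $\Gamma$ satisfy $p_1\preceq p_2$. Neither is the origin, so both trajectories have positive coordinates and tend to $e$. If $e\ne0$, identity (3) gives

$$
\frac{d}{dt}\log\frac{q(p_2)}{q(p_1)}=a\Big(\frac{u_1}{v_1}-\frac{u_2}{v_2}\Big)\ge0 .
$$

The ratio starts above $1$ and must tend to $1$, a contradiction. If $e=0$, then $y=v_2-v_1\ge0$ satisfies

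$$
\dot y=\rho(1-u_2-v_1-v_2)\,y+(\rho v_1+a)(u_1-u_2)>0
$$

for large $t$. This contradicts $y\to0$.

**Step 4: $\Gamma$ is a graph.** By order preservation, $p_1\preceq p_2\in E$ implies $p_1\in E$. Since $E$ and $B$ are open, $\{u\in[0,1]:(u,1)\notin E\}$ is therefore an interval $[0,b]$ with $b>0$. All points with $u>b$ lie in $E$.

For $0<u\le b$, the segment $\{u\}\times[0,1]$ starts in $E$ and ends outside $E$. It meets $\Gamma$ by connectedness, and only once by Step 3. So $\Gamma$ is the graph of a function on $[0,b]$. This function is strictly increasing by Step 3, and continuous because its graph is compact.

**Step 5: smoothness.** At a point of $\Gamma$ that is not an equilibrium, the velocity cannot lie in $\pm K$. Otherwise it would stay there, and the trajectory would contain distinct ordered points. Hence $\dot u\dot v>0$, and $\Gamma$ coincides locally with the smooth orbit through that point.

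At $e$, take the arc given by (S). If $e\ne0$, its tangent is not vertical, since the upper right entry of the Jacobian is nonzero. If $e=0$, its tangent is $(\rho+ac-1,\ a)$, which points into $Q$. Trajectories on the part of the arc in $Q$ near $e$ tend to $e$. This follows from (S) if $ac\ne1$, and from $\dot u=-u(u+v)\le-u^2$ if $ac=1$.

That part of the arc therefore lies in $\Gamma$. Both are graphs over $u$, so they coincide near $e$. Since $n$ in (S) is arbitrary, $\Gamma$ is smooth at $e$ and is the stated invariant manifold. ∎
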